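\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ez}{\mathbf e_3}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Neutron Stars of Negative Energy that Never Collapse]{Neutron Stars of Negative Energy that Never Collapse\\ in the Hartree--Fock--Bogoliubov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dynamics of neutron stars in the Hartree--Fock and Hartree--Fock--Bogoliubov theories. Spherically symmetric states of negative energy are known to collapse in finite time. We prove that the symmetry assumption can be neither removed nor weakened. Arbitrarily close to the \emph{Chandrasekhar limit mass}, there are stars of arbitrarily negative energy which travel forever at constant speed. Moreover, for every closed subgroup of $O(3)$ not containing $SO(3)$, there are invariant solutions with negative energy, zero momentum and zero angular momentum which stay bounded for all positive times.
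\end{abstract}

\maketitle

\section{Introduction}

In the Hartree--Fock (HF) theory, a neutron star is a density matrix $0\le\gamma\le1$ on $L^2(\R^3,\mathbb C^q)$ with particle number $N=\tr\gamma$ and energy
\[
\mathcal E^{\rm HF}(\gamma)=\tr\sqrt{-\Delta+m^2}\,\gamma-\frac\kappa2\iint\frac{\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2}{|x-y|}\,\dd x\dd y .
\]
Here $m>0$ is the neutron mass, $q\ge1$ the number of spin states, $\rho_\gamma$ the density and $\kappa>0$ the gravitational coupling. The Hartree--Fock--Bogoliubov (HFB) theory adds a pairing matrix $\alpha$ and reduces to HF when $\alpha=0$.

The static picture goes back to Chandrasekhar \cite{Cha}. It was justified by Lieb and Yau \cite{LY} for the many-body Hamiltonian and by Lenzmann and Lewin \cite{LL1} for the HFB theory. For small $\kappa$, the energy is non-negative if $\kappa N^{2/3}\le\tau<\tau_c$, and unbounded from below if $\kappa N^{2/3}\ge\tau>\tau_c$. The constant $\tau_c$ is tied to the radial, compactly supported Lane--Emden solution $Q$,
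\begin{equation}\label{LE}
(6\pi^2Q/q)^{1/3}=\tau_c\big[Q\star|x|^{-1}-\tfrac23\big]_+,\qquad \int_{\R^3}Q=1 .
\end{equation}
Nguyen \cite{Ngu} proved that HFB minimizers concentrate with the profile $Q$ when $\kappa N^{2/3}$ approaches $\tau_c$ slowly from below. See \cite{CGNO} for more recent work at the critical mass.

Whether a heavier star really collapses is a question about the evolution equation
\begin{equation}\label{HF}
i\partial_t\gamma=[H_\gamma,\gamma],\qquad H_\gamma=\sqrt{-\Delta+m^2}-\kappa\rho_\gamma\star|x|^{-1}+\kappa\frac{\gamma(x,y)}{|x-y|}.
\end{equation}
If $\gamma_t$ solves \eqref{HF}, then $(\gamma_t,0)$ solves the time-dependent HFB equation \cite[Section 3]{HLLS}. Following Glassey and Schaeffer \cite{GS} in kinetic theory, Fr\"ohlich and Lenzmann \cite{FL1,FL2} proved collapse for spherically symmetric data of negative energy in the boson star and Hartree equations. Hainzl and Schlein \cite{HS} included the exchange term. The general statement is due to Hainzl, Lenzmann, Lewin and Schlein \cite[Theorem 2]{HLLS}, and is written there for $q=1$: \emph{if $\gamma_0$ commutes with all rotations, $\mathcal E^{\rm HF}(\gamma_0)<0$ and}
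\begin{equation}\label{mom}
\tr\big(|x|^4-\Delta+|x\wedge\nabla|^2\big)\gamma_0<\infty,
\end{equation}
\emph{then $\tr\sqrt{-\Delta}\,\gamma_t\to\infty$ in finite positive time.}

For the mass-critical non-linear Schr\"odinger equation, negative energy and finite variance imply blow-up without any symmetry \cite{Gla}. The problem of reaching the same conclusion for relativistic stars was raised in \cite{FL1}; see also \cite{LL2}, and \cite{Park} for recent work on the half-wave equation. We show that this is impossible for \eqref{HF}. Let $O(2)$ be the group of orthogonal maps fixing $\ez=(0,0,1)$.

\begin{theorem}[Travelling Stars of Negative Energy]\label{T1}
Let $q\ge1$, $m>0$ and $\tau_c\le\tau_1<\tau_2$. For every sufficiently small $\kappa>0$ there exist $E_0<0$ and $N>0$, with
\[
\tau_1<\kappa N^{2/3}<\tau_2,
\]
such that the following holds. For every $E<E_0$ there are $v\in(0,1)$ and an $O(2)$-invariant operator $0\le\gamma_*\le1$, of finite rank and with Schwartz kernel, such that $\tr\gamma_*=N$, $\mathcal E^{\rm HF}(\gamma_*)=E$, and
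\[
\gamma_t(x,y)=\gamma_*(x-vt\ez,\,y-vt\ez)
\]
solves \eqref{HF} for all $t\in\R$.
\end{theorem}

By the virial identity, a travelling star with momentum $P$ has $E>-|P|$. One could therefore hope to rescue the collapse criterion by assuming $P=0$, or some symmetry weaker than the spherical one. Our main result excludes this.

\begin{theorem}[No Weaker Symmetry Forces Collapse]\label{T2}
Let $\kappa,N,E$ be as in Theorem \ref{T1}, and let $G$ be a closed subgroup of $O(3)$ which does not contain $SO(3)$. Then there exist $k\in\{2,6,12\}$ and a $G$-invariant solution $0\le\gamma_t\le1$ of \eqref{HF} on $0\le t<\infty$ which satisfies \eqref{mom}, has zero momentum and zero angular momentum, and obeys
\[
\tr\gamma_t=kN,\qquad \mathcal E^{\rm HF}(\gamma_t)=kE<0,\qquad \sup_{t\ge0}\tr(-\Delta)\gamma_t<\infty .
\]
One can take $k=2$ if $G$ preserves a line.
\end{theorem}

If $\gamma_t$ is a solution for a coupling $\kappa'<\kappa$, then $(\kappa'/\kappa)\gamma_t$ is a solution for $\kappa$. Together with \cite{HLLS}, this gives a complete classification.

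\begin{corollary}
Let $q=1$, $m>0$ and $\kappa>0$, and let $G\subset O(3)$ be a closed subgroup. All $G$-invariant data of negative energy satisfying \eqref{mom} collapse in finite positive time if and only if $G\supset SO(3)$.
\end{corollary}

\begin{remark}
\begin{itemize}
\item The threshold $\tau_c$ in Theorem \ref{T1} is optimal, since there is no negative energy below it. Up to scaling, the density of $\gamma_*$ can be taken as close to $Q$ in $L^1$ as we wish.
\item Our states are mixed, as the HFB theory and the theorem of \cite{HLLS} allow. We do not obtain Slater determinants.
\item We make no claim about stability, nor about negative times in Theorem \ref{T2}.
\end{itemize}
\end{remark}

The travelling waves of Fr\"ohlich, Jonsson and Lenzmann \cite{FJL} are boosted ground states and have positive energy. For $m=0$, every travelling star satisfies $E=v\cdot P$, so we need a star whose momentum is opposite to its velocity. Inside the Lane--Emden star there is a circular orbit whose radial and angular frequencies agree. It produces an exact crossing of two levels of the mean-field operator. A superposition of these levels has no mean velocity, but it has a non-zero momentum. This is the hidden momentum of Shockley and James \cite{SJ}. A small population inversion in the degenerate level then makes the inertial mass of the whole star negative, as the cranking formula of Inglis \cite{Ing} suggests.

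The solutions of Theorem \ref{T2} consist of $k$ such stars moving apart. Multi-solitons with long-range interaction were first built by Krieger, Martel and Rapha\"el \cite{KMR} from ground states; see \cite{SW} for recent developments. Excited states were treated by C\^ote and Le Coz \cite{CL} for short-range interactions and high speeds. Our stars are slow, excited and interact at long range. We handle this with an exponentially accurate approximate solution, obtained by an iteration in the manner of Neishtadt \cite{Nei}.

We only use states $\gamma\otimes1_{\mathbb C^q}$, and from now on $\gamma$ acts on $L^2(\R^3)$. With $p=-i\nabla$, we then have $H_\gamma=\sqrt{p^2+m^2}-\kappa W(\gamma)$, where
\[
W(\gamma)=q\rho_\gamma\star|x|^{-1}-X(\gamma),\qquad X(\gamma)(x,y)=\frac{\gamma(x,y)}{|x-y|}.
\]
The particle number is $q\tr\gamma$, and the energy is $q\big(\tr\sqrt{p^2+m^2}\gamma-\kappa I(\gamma)\big)$ with $I(\gamma)=\frac12\tr\gamma W(\gamma)$.

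\medskip
\textbf{Organization of the paper.} In Section \ref{S2} we construct a massless spherical star near the Lane--Emden solution, and in Section \ref{S3} we find the level crossing. Theorem \ref{T1} is proved in Section \ref{S4} and Theorem \ref{T2} in Section \ref{S5}.

\section{A Spherical Star near the Lane--Emden Solution}\label{S2}

For an occupation function $F$, consider the classical equation
\begin{equation}\label{cl}
V=g_F(V)\star|x|^{-1},\qquad g_F(u)=\frac q{(2\pi)^3}\int_{\R^3}F(|\xi|-u)\,\dd\xi .
\end{equation}
By \eqref{LE}, for $F=1_{(-\infty,-1)}$ it is solved by the potential $V_{\rm LE}$ of the density $\rho_{\rm LE}=\tau_c^{3/2}b^3Q(b\,\cdot)$, where $b=\frac32\tau_c^{-3/2}$. To a radial solution we attach the enclosed mass, and the energy and radial frequency of the circular orbit of radius $r$:
\[
M(r)=-r^2V'(r),\qquad E_c(r)=\frac{M(r)}r-V(r)=-\int_r^\infty\frac{M'(s)}s\dd s,\qquad \omega(r)^2=\frac{M'(r)}{rM(r)} .
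\]

\begin{lemma}[Classical Profile]\label{Lcl}
Let $\epsilon>0$. There exist $e_0>0$, a smooth $F$ with $0<F<1$ and $F'<0$ on $(-\infty,-e_0)$ and $F=0$ on $[-e_0,\infty)$, and a smooth radial solution $V_0\in C_0(\R^3)$ of \eqref{cl}, with the following properties. Put $\nu=g_F'(V_0)$.
\begin{itemize}
\item[(i)] $\|g_F(V_0)-\rho_{\rm LE}\|_{L^1}<\epsilon$.
\item[(ii)] The compact self-adjoint operator $U\mapsto(\nu U)\star|x|^{-1}$ on $\dot H^1(\R^3)$ has no radial fixed vector, and its fifth largest eigenvalue is less than $1$.
\item[(iii)] There are $r_1<r_2$ such that $M'>0$ and $E_c<-e_0$ on $[r_1,r_2]$, and
\[
M(r_2)<(1+\epsilon)M(r_1),\qquad r_1\omega(r_1)>1>r_2\omega(r_2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first check (ii) and (iii) for $V_{\rm LE}$. The function $\Theta=V_{\rm LE}-1$ solves $-\Delta\Theta=c\Theta_+^3$ and is positive exactly for $r<R$. Fixed vectors in (ii) solve $-\Delta U=3c\Theta_+^2U$. By scaling, the regular radial solution is $(r\Theta)'$. It decreases strictly on $(0,R)$ and equals $-1$ for $r\ge R$. Hence there is no radial fixed vector, and by Sturm's theorem exactly one radial eigenvalue exceeds $1$. In angular momentum one, $\Theta'$ is a fixed vector without zeros. So $1$ is the top eigenvalue there, with multiplicity three, and the eigenvalues in higher sectors are smaller. This gives (ii).

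The function $(r\omega)^2=rM'/M$ is analytic on $(0,R)$, with limits $3$ at $0$ and $0$ at $R$. It therefore crosses $1$ downwards at an isolated point. This gives (iii) for some $e_0\in(0,1)$.

Now let $F$, of the stated form, tend pointwise to $1_{(-\infty,-1)}$. Then $g_F$ converges in $C^2_{\rm loc}$ and vanishes on $(-\infty,e_0]$. By (ii), the implicit function theorem in the radial subspace of $C_0$ gives solutions $V_0\to V_{\rm LE}$. The functions $g_F(V_0)$ and $\nu$ converge uniformly, with supports in a fixed ball. Hence (i)--(iii) persist.
\end{proof}

We fix $F$ and $V_0$, and introduce a small parameter $\hbar>0$. In this section and the next, constants do not depend on $\hbar$. For a self-adjoint operator $B$ with $\|B\|\le e_0/4$, let
\[
h[B]=\hbar|p|-V_0-B .
\]
We also use the norm $\|\xi\|_*=\|\langle\hbar p\rangle\xi\langle\hbar p\rangle\|$, where $\langle a\rangle=\sqrt{1+|a|^2}$.

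Daubechies \cite{Dau} showed that $|p|-V$ has at most $C\int V_+^3$ negative eigenvalues. Hence $h=h[B]$ has at most $C\hbar^{-3}$ eigenvalues below $-e_0$. Write $F(h)=(h+C)^{-1}\tilde F(h)(h+C)^{-1}$ with $\tilde F\in C_c^\infty$, and apply the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} to $\tilde F$. For the derivatives in a symmetric direction $A$, we obtain
\begin{equation}\label{dF}
\|F(h)\|_*\le C,\qquad\|dF(h)[A]\|_*\le C\|A\langle\hbar p\rangle^{-1}\|,\qquad\|d^2F(h)[A,A]\|_*\le C\|A\|^2 .
\end{equation}
These operators have rank at most $C\hbar^{-3}$, the last two being limits of difference quotients. Every self-adjoint $\xi$ of such rank satisfies
\begin{equation}\label{XB}
\|\hbar^3\rho_\xi\|_{L^1\cap L^{5/3}}\le C\|\xi\|_*,\qquad\|\hbar^3X(\xi)\|\le C\hbar^2\|\xi\|_* .
\end{equation}
Indeed, if $\|\xi\|_*=1$, then $\pm\xi\le\tilde\xi\le1$ for some $\tilde\xi$ with $\tr\langle\hbar p\rangle^2\tilde\xi\le C\hbar^{-3}$. The first bound is thus the Lieb--Thirring inequality $\int\rho_{\tilde\xi}^{5/3}\le C\tr p^2\tilde\xi$ of \cite{LT}. The second follows from
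\[
\pm X(\xi)=\pm\int\frac{e^{ik\cdot x}\xi e^{-ik\cdot x}}{2\pi^2|k|^2}\dd k\le\int\frac{\dd k}{2\pi^2|k|^2\langle\hbar(p-k)\rangle^2}\le\frac C\hbar .
\]

Next, fix $R_0$ with $V_0\le e_0/4$ for $|x|\ge R_0$. Suppose that $B$ is a potential, or a potential minus $\hbar^3X(F(h[B]))$. For Lipschitz $\chi$, we then have $\|[h[B],\chi]\|\le C\hbar\|\nabla\chi\|_\infty$. This is Calder\'on's estimate for $|p|$ (see \cite[Appendix B]{FL1}), together with $\|[X(\gamma),\chi]\|\le\|\nabla\chi\|_\infty\|\gamma\|_{\mathfrak S_2}$. Let $\psi$ be a normalized eigenfunction with eigenvalue $\lambda<-e_0$, and let $\chi$ be bounded and vanish for $|x|\le R_0$. Then
\[
\tfrac12e_0\|\chi\psi\|^2\le\langle\chi\psi,(h[B]-\lambda)\chi\psi\rangle\le C\hbar\|\nabla\chi\|_\infty\|\chi\psi\| .
\]
By monotone convergence,
\begin{equation}\label{tail}
\|(|x|-R_0)_+\psi\|\le C\hbar .
\end{equation}

\begin{lemma}[Local Weyl Law]\label{LW}
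If $U\in C_c^\infty(\R^3)$ and $\|U\|_\infty\le e_0/4$, then
\[
\|q\hbar^3\rho_{F(h[U])}-g_F(V_0+U)\|_{L^1\cap L^\infty}\le C_U\hbar^2 .
\]
Consequently, for every $U\in C_0(\R^3)$, as $\hbar\to0$ and $\|B\|\to0$,
\begin{equation}\label{resp}
-q\hbar^3\rho_{dF(h[B])[U]}\to\nu U\quad\text{in }L^1\cap L^{5/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=V_0+U$ and fix $x$. After rescaling, $\hbar^3\rho_{F(h[U])}(x)$ is the kernel of $F(A-w)$ at $(0,0)$, where $A=|p|-V(x)$ and $w(y)=V(x+\hbar y)-V(x)$. Let $\delta_\sigma$ be a Gaussian approximation of the Dirac mass, and $u_z=(A-z)^{-1}\delta_\sigma$. This function is radial. Differentiating its Fourier transform gives $\|yu_z\|\le C|\operatorname{Im}z|^{-2}$, uniformly for bounded $z$ and $\sigma\le1$. We have
\[
\big\langle\delta_\sigma,\big((A-w-z)^{-1}-(A-z)^{-1}\big)\delta_\sigma\big\rangle=\langle u_{\bar z},wu_z\rangle+\langle wu_{\bar z},(A-w-z)^{-1}wu_z\rangle .
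\]
The linear part of $w$ does not contribute to the first term. Both terms are therefore $O(\hbar^2|\operatorname{Im}z|^{-5})$. The Helffer--Sj\"ostrand formula and the limit $\sigma\to0$ give the $L^\infty$ bound. The $L^1$ bound follows from it and \eqref{tail}.

Finally, apply this estimate to $sU$ with $s$ small. By \eqref{dF} and \eqref{XB}, the second derivatives in $B$ are uniformly bounded. This gives \eqref{resp} for $U\in C_c^\infty$, and then for $U\in C_0$ by density.
\end{proof}

\begin{lemma}[Existence of the Spherical Star]\label{Lcore}
For small $\hbar$ there is a real, $O(3)$-invariant operator $B_\hbar$, continuous in $\hbar$ and with $\|B_\hbar\|\le C\hbar^2$, such that $h_0:=h[B_\hbar]$ and $\gamma_0:=F(h_0)$ satisfy
\[
h_0=\hbar|p|-\hbar^3W(\gamma_0),\qquad\|q\hbar^3\rho_{\gamma_0}-g_F(V_0)\|_{L^1}\le C\hbar^2 .
\]
\end{lemma}

\begin{proof}
We look for a fixed point of $\Phi(B)=\hbar^3W(F(h[B]))-V_0$ among real, $O(3)$-invariant, self-adjoint operators. By Lemma \ref{LW}, \eqref{dF} and \eqref{XB}, we have $\|\Phi(0)\|\le C\hbar^2$, and $\Phi''$ is uniformly bounded.

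For $\|B\|\le1$, the operator $\Phi'(0)B$ is, up to $O(\hbar^2)$, the potential of a radial density which is bounded in $L^1\cap L^{5/3}$. Such potentials form a precompact subset of $C_0$. Thus $1-\Phi'(0)$ is Fredholm of index zero. Suppose that $\|B^{(\hbar)}\|=1$ and $(1-\Phi'(0))B^{(\hbar)}\to0$ along a sequence $\hbar\to0$. A subsequence then converges to a radial potential $U\ne0$, and \eqref{resp} gives $U=(\nu U)\star|x|^{-1}$. This contradicts Lemma \ref{Lcl}(ii).

Hence $(1-\Phi'(0))^{-1}$ is uniformly bounded. The contraction principle gives $B_\hbar$ and its continuity. The density estimate follows from Lemma \ref{LW}, \eqref{dF} and \eqref{XB}.
\end{proof}

The flow \eqref{HF} preserves the spectrum of $\gamma$, so we study variations within a unitary orbit. Let $\gamma\ge0$ have finite rank. Let $\Pi_j$ be its spectral projections, including the one onto $\ker\gamma$, and let
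\[
\cO(A)=A-\sum_j\Pi_jA\Pi_j .
\]
Denote by $\cK^s$ the space of operators $K=\cO(K)=-K^*$ which map $\operatorname{ran}\gamma$ into $H^s$. The map $K\mapsto e^K\gamma e^{-K}$ is a chart of the orbit of $\gamma$. Unless stated otherwise, we take $s=1/2$.

\begin{lemma}[Regularity]\label{Lreg}
Let $m\ge0$, $|v|<1$, $c\in\R$ and $\phi\in C_c^\infty(\R^3,\R)$. Let $\gamma\ge0$ have finite rank and range in $H^{1/2}$. Assume that $\sqrt{p^2+m^2}-vp_3-cW(\gamma)-\phi$ commutes with $\gamma$ and is negative definite on its range. Then every $\psi\in\operatorname{ran}\gamma$ satisfies $\langle x\rangle\psi\in H^s$ for all $s$. If $m>0$, there is $\delta>0$ such that $e^{\pm\delta x_i}\psi\in H^s$ for all $s$.
\end{lemma}

\begin{proof}
The joint eigenfunctions solve
\[
\psi_i=\big(\sqrt{p^2+m^2}-vp_3-\lambda_i\big)^{-1}\sum_jV_{ij}\psi_j,\qquad\lambda_i<0 .
\]
Here the $V_{ij}$ are combinations of $\phi$ and of the functions $(\overline{\psi_a}\psi_b)\star|x|^{-1}$. They are bounded and vanish at infinity, and a bootstrap shows that $\psi_i\in H^s$ and $V_{ij}\in W^{s,\infty}$ for all $s$. The symbol of the resolvent is Lipschitz, and analytic in a tube if $m>0$. The resolvent is thus bounded on the weighted spaces. Split $V_{ij}$ into a compactly supported part and a small part. The resulting Neumann series converges in both the weighted and the unweighted space.
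\end{proof}

For such $\gamma$, the generators of translations and dilations define four independent elements of $\cK^s$. We call their span the \emph{symmetry modes}. Consider the quotient
\begin{equation}\label{R}
\cR_v(\gamma)=\frac{\tr(|p|-vp_3)\gamma}{I(\gamma)},\qquad d\cR_v(\gamma)\xi=\frac{\tr\big(|p|-vp_3-\cR_v(\gamma)W(\gamma)\big)\xi}{I(\gamma)} .
\end{equation}
It is invariant under translations and dilations. Since $[h_0,\gamma_0]=0$, differentiation along dilations gives $\tr|p|\gamma_0=\hbar^2I(\gamma_0)$. Thus $\gamma_0$ is a critical point of $\cR_0$ on its orbit, with value $\hbar^2$.

\begin{lemma}[Non-Degeneracy]\label{Lnd}
For small $\hbar$, the Hessian of $\cR_0$ at $\gamma_0$ on its orbit is Fredholm, and its kernel consists of the symmetry modes.
\end{lemma}

\begin{proof}
Put $\xi=[K,\gamma_0]$. Up to a positive factor, the Hessian is
\[
\mathcal H_0(K)-q\hbar^3\iint\frac{\rho_\xi(x)\rho_\xi(y)}{|x-y|}\dd x\dd y+\hbar^3\iint\frac{|\xi(x,y)|^2}{|x-y|}\dd x\dd y,
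\]
where, in terms of the spectral measure $E$ of $h_0$,
\[
\mathcal H_0(K)=\iint\big(F(\lambda)-F(\lambda')\big)(\lambda'-\lambda)\tr\big(K^*\dd E_\lambda K\dd E_{\lambda'}\big).
\]
Since $F$ is strictly decreasing where it is positive, $\mathcal H_0$ is coercive on $\cK^{1/2}$. The other terms are compact. The symmetry modes lie in the kernel by invariance.

Suppose that the kernel has dimension at least five along a sequence $\hbar\to0$. Choose $K\ne0$ in it such that $U_\hbar=\rho_\xi\star|x|^{-1}$ is orthogonal in $\dot H^1$ to the first four eigenvectors in Lemma \ref{Lcl}(ii). Let $D=\tr U_\hbar\xi=\|\nabla U_\hbar\|^2/4\pi$. Then $0<\mathcal H_0(K)\le q\hbar^3D$, and we normalize $K$ so that $D=1$. The Cauchy--Schwarz inequality gives
\[
1=|\tr U_\hbar\xi|^2\le-\mathcal H_0(K)\tr\big(U_\hbar\,dF(h_0)[U_\hbar]\big)\le S_\hbar(U_\hbar),
\]
where $S_\hbar(U):=-q\hbar^3\tr(U\,dF(h_0)[U])$.

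This quadratic form satisfies $0\le S_\hbar(U)\le C\int\varrho_\hbar U^2$, where $\varrho_\hbar$ is $\hbar^3$ times the density of $1(h_0<-e_0)$. By \eqref{XB} and \eqref{tail}, $\varrho_\hbar$ is bounded in $L^{5/3}$ and tends to zero in $L^{3/2}$ outside a ball. Pass to a subsequence with $U_\hbar\rightharpoonup U$ in $\dot H^1$. Rellich's theorem gives $S_\hbar(U_\hbar-U)\to0$, and \eqref{resp} gives $S_\hbar(U)\to\int\nu U^2$ by density. Hence $\int\nu U^2\ge1\ge\|\nabla U\|^2/4\pi$, contrary to Lemma \ref{Lcl}(ii).
\end{proof}

\section{A Level Crossing with Hidden Momentum}\label{S3}

\begin{lemma}[Level Crossing]\label{Lcross}
For every large integer $\ell$ there is $\hbar$ with $M(r_1)\le\hbar\ell\le M(r_2)$ such that $h_0$ has an eigenvalue $\lambda<-e_0$ whose spectral projection $\Pi$ satisfies
\[
\|\Pi\,\hbar p_3\,\Pi\|\ge c\sqrt\hbar .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Harmonic approximation.} Let $\hbar\to0$ and $\hbar\ell\to M(r_0)$ with $r_0\in[r_1,r_2]$. Put $L=\hbar\sqrt{\ell(\ell+1)}$, define $r_\ell$ by $M(r_\ell)=L$, and let $\mu=L/r_\ell$. In angular momentum $\ell$, the operator $h_0$ acts on $L^2(0,\infty)$ as
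\[
\sqrt S-V_0+O(\hbar^2),\qquad S=-\hbar^2\partial_r^2+L^2/r^2 .
\]
Denote its eigenvalues by $\lambda_{\ell,0}\le\lambda_{\ell,1}\le\cdots$. We claim that, for fixed $n$,
\begin{equation}\label{harm}
\lambda_{\ell,n}=E_c(r_\ell)+\hbar\,\omega(r_0)(n+\tfrac12)+o(\hbar).
\end{equation}
We also claim that, in the variable $y=(r-r_\ell)/\sqrt\hbar$ and up to a phase, the eigenfunction converges in $L^2$ to the $n$-th eigenfunction $\varphi_n$ of
\[
A_0=-\frac{r_0}{2M(r_0)}\partial_y^2+\frac{M'(r_0)}{2r_0^2}y^2 .
\]

The function $L/r-V_0$ has derivative $(M-L)/r^2$. Hence it exceeds its minimum $E_c(r_\ell)$ by at least $c\min\{(r-r_\ell)^2,1\}$. Let $u$ be a normalized eigenfunction with $\lambda\le E_c(r_\ell)+C\hbar$. Since $\sqrt S\ge L/r$ by operator monotonicity, we have $\lambda=E_c(r_\ell)+O(\hbar)$ and
\begin{equation}\label{loc}
\int\min\{(r-r_\ell)^2,1\}|u|^2\le C\hbar .
\end{equation}
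Computing $\|\sqrt Su\|^2$ from the equation gives
\begin{equation}\label{kin}
\|\hbar u'\|^2=\int\Big(\big(V_0+E_c(r_\ell)\big)^2-\frac{L^2}{r^2}\Big)|u|^2+O(\hbar)\le C\hbar .
\end{equation}
Indeed, the bracket is non-positive near $r_\ell$ and bounded from above elsewhere. So these eigenfunctions are precompact in $L^2(\dd y)$.

Now let $\varphi\in C_c^\infty(\R)$ be a fixed function of $y$. Then
\[
(S-\mu^2)^2\varphi=(L^2/r^2-\mu^2)^2\varphi+O(\hbar^{3/2}),\qquad(S-\mu^2)^3\varphi=O(\hbar^{3/2}).
\]
The second-order Taylor polynomial of $\sqrt s$ at $\mu^2$ has error at most $C|s-\mu^2|^3$ for all $s\ge0$. The spectral theorem therefore gives
\[
\sqrt S\varphi=\frac Lr\varphi-\frac\hbar{2\mu}\partial_y^2\varphi+O(\hbar^{3/2}),
\]
and so $\hbar^{-1}(h_0-E_c(r_\ell))\varphi\to A_0\varphi$. The min-max principle gives the upper bound in \eqref{harm}. By compactness, orthonormal eigenfunctions converge along subsequences to orthonormal eigenfunctions of $A_0$. This proves both claims.

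\emph{Step 2: The crossing.} Since $E_c'=M'/r$, we have $E_c(r_{\ell+1})-E_c(r_\ell)=\hbar/r_0+o(\hbar)$. Hence
\[
\lambda_{\ell+1,0}-\lambda_{\ell,1}=\hbar\big(r_0^{-1}-\omega(r_0)\big)+o(\hbar).
\]
By Lemma \ref{Lcl}(iii), this difference has opposite signs at $\hbar=M(r_1)/\ell$ and at $\hbar=M(r_2)/\ell$. It is continuous in $\hbar$, so it vanishes in between. The common eigenvalue $\lambda$ lies below $-e_0$.

\emph{Step 3: The momentum.} Let $\psi=r^{-1}u\,Y_{\ell,0}$ and $\tilde\psi=r^{-1}\tilde u\,Y_{\ell+1,0}$ be the two normalized eigenfunctions. Along a subsequence, $u\to\varphi_1$ and $\tilde u\to\varphi_0$ in the same variable $y$, because $r_{\ell+1}-r_\ell=O(\hbar)$.

We have $\langle\tilde\psi,[h_0,x_3]\psi\rangle=0$, and $\langle\tilde\psi,[B_\hbar,x_3]\psi\rangle=O(\hbar^2)$ by \eqref{tail}. Thus $\langle\tilde\psi,p_3|p|^{-1}\psi\rangle=O(\hbar)$, and
\begin{align*}
\langle\tilde\psi,\hbar p_3\psi\rangle&=\big\langle(\hbar|p|-\mu)\tilde\psi,\,p_3|p|^{-1}\psi\big\rangle+O(\hbar)\\
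&=\big\langle(V_0-V_0(r_\ell))\tilde\psi,\,\mu^{-1}\hbar p_3\psi\big\rangle+O(\hbar).
\end{align*}
In the second line we used the eigenvalue equations, and the fact that $(V_0-V_0(r_\ell))\tilde\psi$ and $(\hbar|p|-\mu)\psi$ are $O(\sqrt\hbar)$ by \eqref{loc}.

The component of $\hbar p_3\psi$ along $Y_{\ell+1,0}$ has radial function
\[
\frac{-i(\ell+1)}{\sqrt{(2\ell+1)(2\ell+3)}}\Big(\hbar u'-\frac{\hbar(\ell+1)}ru\Big)=\frac{i\mu}2u+o(1)\quad\text{in }L^2 .
\]
This follows from \eqref{loc} and \eqref{kin}, which also show that $\|Lu/r\|=\mu+o(1)$. Finally, $\hbar^{-1/2}(V_0-V_0(r_\ell))\tilde u$ converges weakly to $V_0'(r_0)y\varphi_0$. Therefore
\[
\hbar^{-1/2}\langle\tilde\psi,\hbar p_3\psi\rangle\to\tfrac i2V_0'(r_0)\langle y\varphi_0,\varphi_1\rangle\ne0 .\qedhere
\]
\end{proof}

\section{Travelling Stars}\label{S4}

We will need the following fact about matrices.

\begin{lemma}[Population Inversion]\label{Lmat}
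Let $\cQ$ be a symmetric operator on the space of Hermitian $d\times d$ matrices, with the scalar product $\tr(\Gamma\Gamma')$. Let $\fp\ne0$ be a Hermitian matrix and $\mathcal M\in\R$. There is $a\in\R\setminus\operatorname{spec}\cQ$ such that $\Gamma_a=(\cQ-a)^{-1}\fp$ satisfies
\[
\langle\fp,\Gamma_a\rangle+\mathcal M<0
\]
and is a non-degenerate critical point of $\frac12\langle\Gamma,\cQ\Gamma\rangle-\langle\fp,\Gamma\rangle$ on its unitary orbit.
\end{lemma}

\begin{proof}
Since $\langle\Gamma,\Gamma\rangle$ is constant on the orbit, we may replace $\cQ$ by $\cQ-a$. Then $\Gamma_a$ is an unconstrained critical point. The Hessian on the orbit is the restriction of $\cQ-a$ to the range of $J_a=i[\Gamma_a,\cdot\,]$. It is non-degenerate exactly when $J_a^*(\cQ-a)J_a$ and $J_a$ have the same rank.

Both operators are rational in $a$, so their ranks are constant outside a finite set. The ranks agree for large $a$, because $\cQ-a$ is then definite. Hence they agree for all but finitely many $a$. Finally, $\langle\fp,\Gamma_a\rangle\to-\infty$ as $a$ decreases to an eigenvalue of $\cQ$ whose eigenspace is not orthogonal to $\fp$.
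\end{proof}

We now prove Theorem \ref{T1}. Fix $\tau\in(\tau_1,\tau_2)$ and a small $\epsilon$ in Lemma \ref{Lcl}. For small $\kappa$, Lemma \ref{Lcross} provides a crossing at some
\[
\hbar=\sqrt\kappa\,(\tau_c/\tau)^{3/2}(1+O(\epsilon)).
\]
With Lemmas \ref{Lcl}(i) and \ref{Lcore}, this gives
\begin{equation}\label{choice}
\hbar^2<\kappa,\qquad\tau_1<\kappa\Big(q\,\frac{\hbar^2}\kappa\tr\gamma_0\Big)^{2/3}<\tau_2 .
\end{equation}
From now on, $\hbar$ and the projection $\Pi$ of Lemma \ref{Lcross} are fixed.

\emph{Step 1: Reduction to the degenerate level.} Choose a radial $\phi_0\in C_c^\infty$ and $\phi_i=x_i\tilde\phi(|x|)\in C_c^\infty$, $i=1,2,3$, such that $\int\rho_{\gamma_0}\,x\cdot\nabla\phi_0\ne0$ and $\int\rho_{\gamma_0}\partial_i\phi_i\ne0$. The four constraints
\begin{equation}\label{slice}
\tr\phi_i\gamma=\tr\phi_i\gamma_0,\qquad i=0,\dots,3,
\end{equation}
are then transversal to the symmetry modes. For small $\Gamma=\Pi\Gamma\Pi=\Gamma^*$ and small $v$, consider $\cR_v(\gamma)$ with
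\[
\gamma=e^K(\gamma_0+\Gamma)e^{-K},
\]
where $K$ belongs to the space $\cK^{1/2}$ of $\gamma_0$. By Lemma \ref{Lnd} and the implicit function theorem, this function of $K$ has a unique small critical point under \eqref{slice}. It is non-degenerate and depends smoothly on $(\Gamma,v)$. Denote the critical value by $\cR(\Gamma,v)$. The envelope formula gives
\begin{equation}\label{env}
\begin{aligned}
I(\gamma)\,\partial_v\cR&=-\tr p_3\gamma,\\
I(\gamma)\,\partial_\Gamma\cR&=\Pi e^{-K}\Big(|p|-vp_3-\cR W(\gamma)-\sum_i\beta_i\phi_i\Big)e^K\Pi,
\end{aligned}
\end{equation}
where the Lagrange multipliers $\beta_i$ vanish at $(\Gamma,v)=(0,0)$. At that point, the first derivative in \eqref{env} is zero and the second is a multiple of $\Pi$. Hence
\begin{equation}\label{tay}
\cR(\Gamma,v)=\hbar^2+c\tr\Gamma+\tfrac12\langle\Gamma,\cQ\Gamma\rangle-v\langle\fp,\Gamma\rangle-\tfrac12\mathcal Mv^2+O(\|\Gamma\|^3+|v|^3)
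\end{equation}
for some $c,\cQ,\fp,\mathcal M$. The construction is $O(2)$-equivariant.

We claim that $\fp\ne0$. Put $\Gamma=0$ and let a dot denote $\partial_v$ at $v=0$. Complex conjugation changes $v$ into $-v$. Thus $\cR$, $I(\gamma)$, $\rho_\gamma$ and the $\beta_i$ are even in $v$. Differentiating the Euler--Lagrange equation gives
\[
[h_0,\dot\gamma]+[\dot h,\gamma_0]=0,\qquad\dot h:=-\hbar p_3+\hbar^3X(\dot\gamma).
\]
The operator $dF(h_0)[\dot h]$ solves the same equation as $\dot\gamma$. Since $\dot\gamma=\cO(\dot\gamma)$, and $[h_0,\cdot\,]$ is injective on the range of $\cO$, we get $\dot\gamma=\cO(dF(h_0)[\dot h])$.

The norm $\|\xi\|_*$ is equivalent to $\|(h_0+C)\xi(h_0+C)\|$, so $\cO$ is bounded for it, uniformly in $\hbar$. By \eqref{dF} and \eqref{XB}, $\|\dot\gamma\|_*\le C+C\hbar^2\|\dot\gamma\|_*$. Hence $\|\hbar^3X(\dot\gamma)\|\le C\hbar^2$. Since $\Pi[h_0,\dot K]\Pi=0$, differentiating \eqref{env} gives
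\[
\hbar I(\gamma_0)\,\fp=-\Pi\dot h\Pi=\Pi\,\hbar p_3\,\Pi+O(\hbar^2).
\]
By Lemma \ref{Lcross}, this is non-zero when $\kappa$ is small.

\emph{Step 2: A massless star of negative energy.} Take $\Gamma_a$ from Lemma \ref{Lmat}. It is $O(2)$-invariant, because $\fp$ is. Consider
\[
\Gamma\mapsto v^{-2}\big(\cR(v\Gamma,v)-\hbar^2-cv\tr\Gamma\big)
\]
on the orbit of $\Gamma_a$. By \eqref{tay}, as $v\to0$ it converges in $C^2$ to the function of Lemma \ref{Lmat} plus a constant. For small $v>0$ it therefore has a unique critical point near $\Gamma_a$, which is non-degenerate and $O(2)$-invariant.

The variables $K$ and $\Gamma$ together parametrize locally the orbit of $\gamma_0+v\Gamma_a$. So we have found a non-degenerate critical point $\gamma$ of $\cR_v$ on this orbit, under the constraints \eqref{slice}. It commutes with $|p|-vp_3-\cR W(\gamma)-\sum\beta_i\phi_i$, and Lemma \ref{Lreg} applies. We may thus differentiate $\cR_v$ along the symmetry modes. By invariance and transversality, all the $\beta_i$ vanish.

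Hence $\gamma$ is an unconstrained critical point on its orbit. The kernel of its Hessian has dimension at most four, so it consists of the symmetry modes. By \eqref{env} and \eqref{tay},
\[
\tr p_3\gamma=vI(\gamma)\big(\langle\fp,\Gamma_a\rangle+\mathcal M+o(1)_{v\to0}\big)<0 .
\]

Fix such a small $v=v_*$, and put $\gamma_*=\kappa^{-1}\cR_{v_*}(\gamma)\gamma$. For $m=0$, \eqref{R} gives
\begin{equation}\label{tw}
[H_{\gamma_*}-v_*p_3,\gamma_*]=0,\qquad\tr|p|\gamma_*-\kappa I(\gamma_*)=v_*\tr p_3\gamma_*<0 .
\end{equation}
The first identity says that $\gamma_*$ travels with velocity $v_*\ez$. The non-zero eigenvalues of $\gamma_0$ lie in $(0,1)$. So for small $v_*$, \eqref{choice} shows that $0\le\gamma_*\le1$ and that $N=q\tr\gamma_*$ satisfies $\tau_1<\kappa N^{2/3}<\tau_2$.

\emph{Step 3: Conclusion.} We now define $\cO$ and $\cK^s$ with respect to $\gamma_*$, and write $\phi=(\phi_1,\phi_2,\phi_3)$. For $Z=(K,v,\beta)\in\cK^5\times\R\times\R^3$ and $\gamma=e^K\gamma_*e^{-K}$, let
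\begin{equation}\label{F}
\cF(Z)=\Big(\cO\big(e^{-K}(H_\gamma-vp_3-\beta\cdot\phi)e^K\big),\ \tr\phi\gamma,\ \tr p_3(\gamma-\gamma_*)\Big).
\end{equation}
This map takes values in $i\cK^4\times\R^4$ and vanishes at $Z_*=(0,v_*,0)$. Let $\psi_i\in\operatorname{ran}\gamma_*$ be the joint eigenfunctions in \eqref{tw}, with eigenvalues $\lambda_i<0$. Up to compact terms, $\cF'(Z_*)$ acts on $K\psi_i$ as $\sqrt{p^2+m^2}-v_*p_3-\lambda_i$. So it is Fredholm of index zero.

For $m=0$, it is also injective. Let $(K,\dot v,\dot\beta)$ be in its kernel. Then the Hessian of $\cR_{v_*}$ on the pair $(K,K')$ is a positive multiple of
\[
\tr(\dot vp_3+\dot\beta\cdot\phi)[K',\gamma_*]\quad\text{for all }K'.
\]
Taking translations for $K'$ gives $\dot\beta=0$. Taking the dilation gives $\dot v=0$, because $\tr p_3\gamma_*\ne0$. Thus $K$ is a symmetry mode. The last component of \eqref{F} removes the dilation, and the middle one removes the translations.

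Since $\|\sqrt{p^2+m'^2}-|p|\|\le m'$, the implicit function theorem gives an $O(2)$-invariant zero of $\cF$ for every small mass $m'>0$, with invertible derivative. At this zero, $[H_\gamma-vp_3-\beta\cdot\phi,\gamma]=0$. Taking the trace against $p$ and using $\tr p[H_\gamma,\gamma]=0$, we find $\beta=0$.

We have obtained travelling stars with the same eigenvalues as $\gamma_*$. They have Schwartz kernels by Lemma \ref{Lreg}. Their energy $E(m')$ is continuous in $m'$, and $E(0)<0$ by \eqref{tw}. A dilation turns the mass $m'$ into $m$ and the energy into $(m/m')E(m')$, and leaves $\kappa$, $N$ and $v$ unchanged. As $m'\searrow0$, this energy takes every sufficiently negative value. This proves Theorem \ref{T1}.\qed

\section{Symmetric Clusters of Stars}\label{S5}

In this section we prove Theorem \ref{T2}. We rename the star of Theorem \ref{T1} as $\gamma_*$, with velocity $v_*>0$. We define $\cO$, $\cK^s$ and $\cF$ with respect to it, after dilating $\phi$ accordingly. Then $\cF'(Z_*)$ is invertible. Constants may now depend on $\gamma_*$.

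By the classification of closed subgroups of $O(3)$, we may enlarge $G$ to the full symmetry group of a pair of antipodal points, of a regular octahedron, or of a regular icosahedron. Choose coordinates so that the vertices are $g_j\ez$, $1\le j\le k$, with $g_j\in G$ and $g_1=1$. Here $k=2$, $6$ or $12$, and $|\ez-g_j\ez|\ge1$ for $j\ge2$. The stabilizer $G_0\subset O(2)$ of $\ez$ fixes no non-zero horizontal vector.

We place the stars at the points $zg_j\ez$. For $G_0$-invariant $\gamma$, the potential and the force exerted on the first star by the others are
\[
U_z[\gamma](x)=\int w_z(x,y)\rho_\gamma(y)\dd y,\qquad f_z[\gamma]=\iint\partial_{x_3}w_z(x,y)\rho_\gamma(x)\rho_\gamma(y)\dd x\dd y,
\]
where $w_z(x,y)=\kappa q\sum_{j\ge2}|x-g_jy+z(\ez-g_j\ez)|^{-1}$.

Let $\cK^s_\delta$ be defined like $\cK^s$, with the norm $\sum_{i,\pm}\|e^{\pm\delta x_i}\psi\|_{H^s}$ in place of $\|\psi\|_{H^s}$. For small $\delta>0$, Lemma \ref{Lreg} shows that $\cF$ also acts in these spaces. Its derivative is still Fredholm of index zero, since $\sqrt{p^2+m^2}$ is analytic in a tube. It is injective, and hence invertible.

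\begin{lemma}[Exponentially Accurate Profile]\label{Lapp}
For large $z$ there is a smooth $G_0$-invariant curve $(K(z),v(z))$ with the following properties. The operators $K$ and $\partial_zK$ are bounded in $\cK^5_\delta$ and tend to $0$ in $\cK^5$, and $v\to v_*$. Moreover, with $\gamma=e^K\gamma_*e^{-K}$, the operator
\[
\mathcal A(z)=e^{-K}\big(H_\gamma-vp_3-U_z[\gamma]\big)e^K-ive^{-K}\partial_ze^K
\]
satisfies $\|i\cO(\mathcal A(z))\|_{\cK^4}\le Ce^{-cz}$ for some $c>0$.
\end{lemma}

\begin{proof}
We complexify all spaces by dropping the condition $K^*=-K$ and controlling both $K$ and $K^*$ on $\operatorname{ran}\gamma_*$. We restrict to $G_0$-invariant elements, so that $\beta=\beta_3\ez$. Then $\cF$ is biholomorphic near $Z_*$ in both the weighted and the unweighted norm, with the same inverse.

Let $d$ be large and $\Omega_n=\{\operatorname{Re}z>nd\}$. Fix a radial $\chi\in C_c^\infty$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Define $U_z^n$ and $f_z^n$ by inserting the factor $\chi(20x/nd)\chi(20y/nd)$ in the above integrals. They extend holomorphically to $z\in\Omega_n$. For bounded $\|\rho_\gamma\|_{L^1}$ we have, uniformly in $n$,
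\[
\|U_z^n\|_{W^{5,\infty}}\le C|z|^{-1},\qquad|f_z^n|\le C|z|^{-2}.
\]
For a holomorphic function $Z=(K,v,\beta)$ on $\Omega_n$, put
\[
\mathcal S_n(Z)(z)=\Big(\cO\big(e^{-K}U_z^n[\gamma]e^K+ive^{-K}\partial_ze^K\big),\ 0,\ -\int_z^{z+\infty}\frac{f^n_\zeta[\gamma(\zeta)]}{v(\zeta)}\dd\zeta\Big).
\]
We set $Z_1=Z_*$, and $Z_{n+1}=\cF^{-1}(\mathcal S_n(Z_n))$ on $\Omega_{n+1}$.

Suppose that on $\Omega_n$ the function $Z_n$ lies in a fixed small ball around $Z_*$ in the weighted norm. By Cauchy's estimate, $\mathcal S_n(Z_n)=O(1/d)$ on $\Omega_{n+1}$ in the weighted norm. For large $d$, $Z_{n+1}$ is therefore well defined and lies in the same ball. Also by induction, each $Z_n$ is real for real $z$ and tends to $Z_*$ as $\operatorname{Re}z\to\infty$.

Let $\Delta_n$ be the supremum of $Z_n-Z_{n-1}$ over $\Omega_n$ in the unweighted norm. In this norm, the Lipschitz constant of $\mathcal S_n$ is $O(1/d)$, again by Cauchy's estimate. Changing the cutoff from $n-1$ to $n$ costs $O(e^{-cnd})$, because of the weighted bound. Hence
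\[
\Delta_{n+1}\le Cd^{-1}\Delta_n+Ce^{-cnd},
\]
which gives $\Delta_n\le Ce^{-n}$ for large $d$.

Let $\theta$ be smooth on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For real $z\in[(n+2)d,(n+3)d]$, define
\[
Z=Z_n+\theta(z/d-n-2)(Z_{n+1}-Z_n).
\]
On this interval, $Z$, $Z_n$ and $Z_{n+1}$ agree up to $O(e^{-n})$, together with their first derivatives. Removing the cutoffs costs $O(e^{-cz})$. The equation $\cF(Z_{n+1})=\mathcal S_n(Z_n)$ thus gives
\begin{equation}\label{two}
\cO\big(\mathcal A-\beta_3e^{-K}\phi_3e^K\big)=O(e^{-cz}),\qquad v\,\partial_z\tr p_3\gamma=f_z[\gamma]+O(e^{-cz}).
\end{equation}
The first relation implies
\[
iv\partial_z\gamma=\big[H_\gamma-vp_3-U_z[\gamma]-\beta_3\phi_3,\gamma\big]+O(e^{-cz}).
\]
Taking the trace against $p_3$, we get
\[
v\,\partial_z\tr p_3\gamma=f_z[\gamma]+\beta_3\int\rho_\gamma\partial_3\phi_3+O(e^{-cz}).
\]
Comparison with \eqref{two} shows that $\beta_3=O(e^{-cz})$, and the lemma follows.
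\end{proof}

We now correct this profile to an exact solution.

\emph{Step 1: The equation for the orbitals.} Let $z(t)$ solve $\dot z=v(z)$, so that $z(t)/t\to v_*$. Let $T_j(t)$ be the unitary operator induced by the isometry $x\mapsto g_j(x+z\ez)-z\ez$. Put $\mathcal N=\operatorname{ran}\gamma_*$, and let $\Lambda(t)$ be the restriction of $\mathcal A-\cO(\mathcal A)$ to $\mathcal N$. This matrix is Hermitian, commutes with $\gamma_*$ and $G_0$, and converges as $t\to\infty$.

We look for a $G_0$-equivariant map $\Psi(t):\mathcal N\to L^2(\R^3)$ such that
\begin{equation}\label{orb}
i\partial_t\Psi=\big(H_{\gamma[\Psi]}-vp_3\big)\Psi-\Psi\Lambda,\qquad\gamma[\Psi]=\sum_{j=1}^kT_j\Psi\gamma_*\Psi^*T_j^* .
\end{equation}
Let $\gamma_t$ be the translate of $\gamma[\Psi]$ by $z(t)\ez$. It is $G$-invariant. By \eqref{orb}, its first summand solves $i\partial_t\gamma=[H_{\gamma_t},\gamma]$, and by symmetry so do the others. Hence $\gamma_t$ solves \eqref{HF}.

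We work in the space $Y=H^2\cap\langle x\rangle^{-2}L^2$. The map $\Psi^{\rm app}=e^K|_{\mathcal N}$ solves \eqref{orb} up to an error $O(e^{-ct})$ in $Y$, with a smaller $c>0$. This follows from Lemma \ref{Lapp}, interpolation with the weighted bound, and the exponentially small overlap of different stars.

Choose an orthonormal eigenbasis of $\gamma_*$ in $\mathcal N$, with eigenvalues $n_i>0$. Let $\psi_i$ be the components of $\Psi^{\rm app}$, and write $\Psi=\Psi^{\rm app}+\eta$. Then \eqref{orb} becomes
\begin{equation}\label{eta}
\mathbf L\eta:=\big(i\partial_t-\mathbf H(t)-\mathbf C(t)\big)\eta=\mathbf N(t,\eta),
\end{equation}
with the following three terms.

First,
\[
(\mathbf H(t)\eta)_i=\big(H_{\gamma[\Psi^{\rm app}]}-vp_3\big)\eta_i-(\eta\Lambda)_i+\kappa\sum_ln_l\big((\overline{\psi_l}\psi_i)\star|x|^{-1}\big)\eta_l .
\]
This operator is self-adjoint for the scalar product $\sum_in_i\langle\eta_i,\eta_i'\rangle$. Its first and second commutators with $x$, and with $p$, are bounded on $L^2$ uniformly in $t$. Hence its propagator $\mathbf U(t,s)$ is unitary on $L^2$ and has norm at most $C\langle t-s\rangle^2$ on $Y$. We write $\mathbf H_*$ for the same operator for the single star $\gamma_*$.

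Second, the real-linear operator $\mathbf C(t)$ collects the linear terms in which $\eta$ stands inside a convolution with $|x|^{-1}$. Their kernels have the form $\psi(x)\psi'(y)/|x-y|$, up to the operators $T_j$. Here $\psi$ and $\psi'$ are exponentially localized, at the same star if $j=1$ and at different stars otherwise. By Hardy's inequality, $\mathbf C(t)$ converges in norm on $L^2$ to a compact operator $\mathbf C_*$. Moreover, $\|\mathbf C(t)\|_{L^2\to Y}\le Ct^2$.

Third, $\mathbf N$ contains the error of $\Psi^{\rm app}$, the quadratic and cubic terms, and the remaining linear terms. The latter carry an exponentially small factor $(\overline{T_j\psi_l}\,\psi_i)\star|x|^{-1}$ with $j\ge2$. The trilinear term is bounded on $Y$, and $\|T_j\|_{Y\to Y}\le Ct^2$. Thus, in the unit ball of $Y$,
\begin{equation}\label{N}
\begin{aligned}
\|\mathbf N(t,0)\|_Y&\le Ce^{-ct},\\
\|\mathbf N(t,\eta)-\mathbf N(t,\eta')\|_Y&\le Ct^2\big(e^{-ct}+\|\eta\|_Y+\|\eta'\|_Y\big)\|\eta-\eta'\|_Y .
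\end{aligned}
\end{equation}

\emph{Step 2: A right inverse.} Let $e^{t\mathbf A}$ be the group generated by $\mathbf A=-i(\mathbf H_*+\mathbf C_*)$ on the real Hilbert space of equivariant maps. By Duhamel's formula, $e^{\mathbf A}$ is an invertible compact perturbation of an orthogonal operator. By the analytic Fredholm theorem, its spectrum off the unit circle is discrete. Choose $\sigma\in(0,c/2)$ such that the circle $|\zeta|=e^{-\sigma}$ contains no spectrum. Let $P_<$ and $P_>$ be the spectral projections for the inside and the outside of this circle.

Let $\mathcal C(L^2)$ and $\mathcal C(Y)$ be the spaces of continuous functions on $[t_0,\infty)$ with the norm $\sup_te^{\sigma t}\|f(t)\|$. The operators
\begin{align*}
S_0f(t)&=-\int_{t_0}^te^{(t-s)\mathbf A}P_<\,if(s)\dd s+\int_t^\infty e^{(t-s)\mathbf A}P_>\,if(s)\dd s,\\
S_1f(t)&=i\int_t^\infty\mathbf U(t,s)f(s)\dd s
\end{align*}
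are bounded on $\mathcal C(L^2)$, uniformly in $t_0$. They are right inverses of $i\partial_t-\mathbf H_*-\mathbf C_*$ and of $i\partial_t-\mathbf H(t)$, respectively.

We glue them with the phase-space cutoff $\chi_R=\chi(x/R)\chi(p/R)$. For the operator $\tilde S=\chi_RS_0+(1-\chi_R)S_1$, we find
\begin{align*}
\mathbf L\tilde S-1={}&\big(\chi_R(\mathbf H_*+\mathbf C_*)-(\mathbf H(t)+\mathbf C(t))\chi_R\big)S_0\\
&+\big([\mathbf H(t),\chi_R]-\mathbf C(t)(1-\chi_R)\big)S_1 .
\end{align*}
The commutators of $\mathbf H(t)$ and $\mathbf H_*$ with $\chi_R$ are $O(1/R)$. By compactness, $\mathbf C_*(1-\chi_R)$ and $(1-\chi_R)\mathbf C_*$ tend to zero in norm as $R\to\infty$. For fixed $R$, $(\mathbf H(t)-\mathbf H_*)\chi_R$ and $\mathbf C(t)-\mathbf C_*$ tend to zero in norm as $t\to\infty$.

Choosing first $R$ and then $t_0$ large, we get $\|\mathbf L\tilde S-1\|\le1/2$. So $\mathbf L$ has a right inverse $S$ on $\mathcal C(L^2)$, bounded uniformly in $t_0$. If $f\in\mathcal C(Y)$, then $\eta=Sf$ tends to zero in $L^2$, and therefore $\eta=S_1(f+\mathbf C\eta)$. It follows that
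\begin{equation}\label{SY}
\|Sf(t)\|_Y\le Ct^2e^{-\sigma t}\|f\|_{\mathcal C(Y)} .
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{N} and \eqref{SY}, the map $f\mapsto\mathbf N(\cdot,Sf)$ is a contraction of the unit ball of $\mathcal C(Y)$ when $t_0$ is large. Its fixed point gives a solution of \eqref{eta}. We thus obtain a $G$-invariant solution $\gamma_t\ge0$ of \eqref{HF} on $[t_0,\infty)$.

Its orbitals belong to $Y$, which implies \eqref{mom}. They are bounded in $H^2$ uniformly in time, and as $t\to\infty$ they approach those of $k$ copies of $\gamma_*$ whose mutual distances diverge. The operator norm, the trace and the energy of $\gamma_t$ are conserved. Letting $t\to\infty$, we conclude that $\gamma_t\le1$, that the particle number is $kN$, and that the energy is $kE$. The enlarged group $G$ fixes no non-zero vector or pseudo-vector, so the momentum and the angular momentum vanish. A shift of the time variable finishes the proof of Theorem \ref{T2}.\qed

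\end{document}
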